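\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}

\title[Numerical vanishing in arbitrary rank]{Numerical Kodaira and Kawamata--Viehweg inequalities for matroids of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng conjectured that $(-1)^{r-1}\chi_M(\LL^{-1})\ge0$ for every combinatorially big and nef line bundle class $\LL$ on a matroid $M$ of rank $r$, and proved this for $r=3$. We prove the inequality in every rank under a condition on the flats of corank two and three. In rank three the condition is exactly bigness. In every rank it holds for all ample classes, so numerical Kodaira vanishing holds for all matroids. We also prove the weak form of the conjecture for all nef classes in all ranks, and we determine its equality cases.
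\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a loopless matroid of rank $r=d+1\ge1$ on a finite set $E$. Its Chow ring $A^*(M)$ is generated over $\Z$ by classes $x_G$, one for each nonempty proper flat $G$. The relations say that $x_Gx_H=0$ for incomparable $G,H$ and that $\alpha=\sum_{G\ni e}x_G$ does not depend on $e\in E$. There is an isomorphism $\deg\colon A^d(M)\to\Z$ with $\deg\alpha^d=1$ \cite{AHK}, and we extend $\deg$ by zero to the other degrees. The canonical class is
\[
 K=-r\alpha+\sum_G(\rk G-1)\,x_G .
\]

A class $D\in A^1(M)$ is \emph{effective} if it is a nonnegative real combination of the $x_G$. It is (combinatorially) \emph{nef} if, for every flag $\mathcal F$ of nonempty proper flats, including the empty flag, it has a real expression $D=\sum b_Gx_G$ with $b_G=0$ for $G\in\mathcal F$ and $b_G\ge0$ whenever $G\notin\mathcal F$ and $\mathcal F\cup\{G\}$ is a flag. It is \emph{ample} if these last inequalities can be taken strict. A nef class is \emph{big} if $\deg D^d>0$. Classes named $D$ or $D'$ are always integral.

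Let $\chi_M$ be the Euler characteristic on the $K$-ring of $M$ \cite{LLPP}, and let $\LL_D$ be the line bundle class of $D$. Put
\[
 f(D)=(-1)^d\chi_M(\LL_D^{-1}),\qquad s(D)=f(D+\alpha).
\]

\begin{conjecture}[Cheng {\cite[Conjecture 5.16]{C1}}]
If $D$ is big and nef, then $f(D)\ge0$.
\end{conjecture}

\subsection*{Previous results}
For matroids realizable in characteristic zero, the conjecture follows from Kawamata--Viehweg vanishing. For arbitrary matroids, the following was known.
\begin{itemize}
\item Eur--Larson \cite[Theorem 1.5]{EL} treated nonnegative integral combinations of simplicial classes. Eur--Fink--Larson \cite[Theorem B]{EFL} treated all classes restricted from nef line bundles on the permutohedral variety. Wang \cite{W} gave another proof when that line bundle is ample.
\item Cheng \cite{C2} proved the conjecture in rank three. He deduced that in rank three $f(D+D')\ge f(D)$ for $D$ big and nef and $D'$ nef \cite[Corollary 2.2]{C2}.
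\item Cheng also proposed a weak form of the conjecture \cite[\S5.3]{C1}, which in our notation is the inequality $s(D)\ge0$. He verified it in rank three and for certain classes coming from the permutohedral variety.
\end{itemize}
To our knowledge, there was no rank $r\ge4$ in which either inequality was known for all ample classes.

\subsection*{New results}
For a flat $G$, a class $D$ induces a class $D^G$ on the restriction $M|G$ (if $G\ne\varnothing$) and a class $D_G$ on the contraction $M/G$ (if $G\neq E$). For nonempty proper $G$ these are the two components of the restriction of $D$ to the divisor $x_G$; see Section~\ref{sec:functions}. We have $D_\varnothing=D^E=D$. For $r\ge3$, call a nef class $D$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $D_G$ is big for every flat $G$ of corank three, and
\item[(ii)] for every flat $F$ of corank two, $D_F\ne0$ or $D^F=0$.
\end{enumerate}

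\begin{mainthm}\label{thm:A}
Let $M$ have any rank $r\ge3$, and let $D$ be admissible. Then $D$ is big and $f(D)\ge0$. If $D'$ is nef and $D+D'$ is also admissible, then $f(D+D')\ge f(D)$.
\end{mainthm}

For $r=3$, condition (i) says that $D$ is big, and (ii) is automatic because $A^1=0$ in rank one. So the case $r=3$ is exactly the main theorem of \cite{C2} with its corollary. We use it as the base of an induction. The next three theorems do not depend on \cite{C2}.

\begin{mainthm}[Numerical Kodaira vanishing]\label{thm:B}
Let $r\ge2$. If $D$ is nef and $D_F\ne0$ for every flat $F$ of corank two, then $f(D)\ge0$. In particular $f(D)\ge0$ for every ample class. If $D$ is ample and $r\ge3$, then $f(D)\geq1$.
\end{mainthm}

\begin{mainthm}[The weak conjecture]\label{thm:C}
Let $D$ and $D'$ be nef classes on any loopless matroid. Then $s(D+D')\ge s(D)\ge0$. Moreover, writing $D=a\alpha-\sum_Gm_Gx_G$, the following are equivalent:
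\begin{enumerate}
\item $s(D)>0$;
\item $K+D+\alpha$ is effective;
\item $\sum_{i}(m_{F_i}-\rk F_i+1)\le a-d$ for every partition $E=F_1\sqcup\dots\sqcup F_k$ into nonempty proper flats.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:D}
Let $D$ be big and nef. If $K+D+\alpha$ is not effective, then $f(D)=0$. If $K+D-(d-2)\alpha$ is effective, then $f(D)\ge0$.
\end{mainthm}

We do not prove the full conjecture for $r\ge4$, and our results do not contain those of \cite{EFL}. By Theorem~\ref{thm:B}, a counterexample would have to lie on one of the faces $\{D_F=0\}$ of the nef cone, with $F$ of corank two. Section~\ref{sec:example} gives ample classes in every rank $r\ge4$ that the earlier results on the conjecture do not cover.

\subsection*{Method}
There are two ingredients. The first is a recursion: if $K+D+\alpha=\sum b_Gx_G$, then
\[
 d\,f(D)=\sum_G b_G\,s(D^G)\,f(D_G).
\]
It is a discrete analogue of the formula for the volume of a polytope as a sum over its facets. The second is a structure theorem. If $D$ is nef and the $b_G$ cannot be chosen nonnegative, then a partition of $E$ into flats certifies this, and the certificate forces $s(D)=0$, and also $f(D)=0$ when $D$ is big. The merging argument that produces the partition is modelled on the theory of Dilworth truncations of submodular functions; see \cite{N}. A nef class need not come from a supermodular function on all subsets of $E$, and Lemma~\ref{lem:sparse} substitutes for that property.

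\section{Divisors as functions on flats}\label{sec:functions}

A \emph{function} will mean a real function on the flats of $M$ that vanishes at $\varnothing$. An \emph{atom} is a flat of rank one. For a function $m$, put
\[
 [m]=m(E)\,\alpha-\sum_Gm(G)\,x_G\in A^1(M)_\R .
\]
For $w\in\R^E$ write $w(G)=\sum_{e\in G}w_e$. The linear relations of the Chow ring say that $[m]=0$ if and only if $m$ has the form $G\mapsto w(G)$. Consequently the real expressions for $[m]$ are exactly
\begin{equation}\label{eq:expr}
 [m]=\sum_G\bigl(w(G)-m(G)\bigr)x_G,\qquad w\in\R^E,\quad w(E)=m(E).
\end{equation}
Since the atoms partition $E$, every integral class is $[m]$ for an integer function $m$ vanishing on the atoms. We call this $m$ \emph{normalized}.

Put $\rho(G)=\rk G-1$ for $G\ne\varnothing$, and $\rho(\varnothing)=0$. Then $\rho$ is nondecreasing, $K+\alpha=-[\rho]$, and
\begin{equation}\label{eq:submod}
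 \rho(F\vee G)+\rho(F\cap G)\le\rho(F)+\rho(G)\qquad\text{if }F\cap G\ne\varnothing .
\end{equation}

For a nonempty flat $F$, let $\one_{\supseteq F}$ be the indicator function of the flats containing $F$, and put $h_F=[\one_{\supseteq F}]$. Thus $h_E=\alpha$. By M\"obius inversion, every integer function is an integer combination of the $\one_{\supseteq F}$. In particular the $h_F$ generate $A^*(M)$.

For flats $F\subsetneq G$, we identify the flats of $(M|G)/F$ with the flats of $M$ between $F$ and $G$. We use three published facts.
\begin{enumerate}
\item[(F1)] \cite[\S2.6]{BHMPW} For each nonempty proper flat $G$ there is a graded ring homomorphism $\varphi_G\colon A^*(M)\to A^*(M|G)\otimes A^*(M/G)$. It sends $x_H$ to $x_H\otimes1$ if $H\subsetneq G$, to $1\otimes x_H$ if $H\supsetneq G$, and to $0$ if $H$ and $G$ are incomparable. It satisfies $\deg(x_G\xi)=(\deg\otimes\deg)\varphi_G(\xi)$.
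\item[(F2)] \cite[\S5.2]{BES} If more than $\rho(F)$ of the nonempty flats $H_1,\dots,H_d$ are contained in one nonempty flat $F$, then $\deg(h_{H_1}\cdots h_{H_d})=0$. This is the vanishing half of the dragon Hall--Rado theorem.
\item[(F3)] \cite[\S1.5]{LLPP} There is a ring isomorphism $\zeta$ from the $K$-ring of $M$ to $A^*(M)$ with $\zeta(\LL_{h_F}^{-1})=1-h_F$, and $\chi_M(\xi)=\deg\bigl(\zeta(\xi)/(1-\alpha)\bigr)$.
\end{enumerate}

Let $D=[m]$ and let $F\subsetneq G$ be flats. Let $D_F^G$ be the class on $(M|G)/F$ of the function $H\mapsto m(H)-m(F)$. It depends only on $D$. We abbreviate $D^G=D^G_\varnothing$ and $D_G=D_G^E$. For nonempty proper $G$ we may choose $m$ with $m(G)=m(E)=0$, and then (F1) gives
\begin{equation}\label{eq:restr}
 \varphi_G(D)=D^G\otimes1+1\otimes D_G .
\end{equation}
In particular,
\begin{equation}\label{eq:restr-h}
 \varphi_G(h_F)=h_F\otimes1\ \text{ if }F\subseteq G,\qquad
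 \varphi_G(h_F)=1\otimes h_{F\vee G}\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{lem:nef}
A class $D$ is nef if and only if every $D_F^G$ is effective. It is ample if and only if every $D_F^G$ has an expression with all coefficients positive. Hence both properties pass from $D$ to every $D_F^G$.
\end{lemma}

\begin{proof}
Let $D=[m]$ and consider a chain of flats $\varnothing=F_0\subsetneq\dots\subsetneq F_k=E$. By \eqref{eq:expr}, the nef condition at the flag $\{F_1,\dots,F_{k-1}\}$ asks for $w$ such that $w(F_i)=m(F_i)$ for all $i$, and $w(H)\ge m(H)$ whenever $F_{i-1}\subsetneq H\subsetneq F_i$. Split $w$ into its restrictions to the sets $F_i\setminus F_{i-1}$. The condition then says exactly that each $D_{F_{i-1}}^{F_i}$ is effective. The ample case is the same with strict inequalities.
\end{proof}

Call an integer function $m$ \emph{good} if it is nondecreasing and $[m]$ is nef. A good function induces a good function $m-m(F)$ on each minor $(M|G)/F$.

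\begin{lemma}\label{lem:good}
The normalized function of a nef class is good. If $m$ is good, then:
\begin{enumerate}
\item $\sum_im(H_i)\le m(E)$ for pairwise disjoint flats $H_i$;
\item for every nonempty flat $H$, the class of the function $m(\,\cdot\cap H)$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $[m]$ is nef and $m\ge0$ on atoms, and let $H$ be a nonempty flat. Since $[m]^H$ is effective, there is $w\in\R^H$ with $w(H)=m(H)$ and $w(G)\ge m(G)$ for all flats $G\subseteq H$. In particular $w(p)\ge0$ for every atom $p\subseteq H$. Flats are unions of atoms, so $m(G)\le w(G)\le w(H)=m(H)$. Thus $m$ is nondecreasing. For (1), take $H=E$ and note that $\sum m(H_i)\le\sum w(H_i)\le w(E)$. For (2), extend $w$ by zero to $E$ and use \eqref{eq:expr}.
\end{proof}

\begin{lemma}\label{lem:big}
Let $D$ be nef. Then $\deg D^d\ge0$. If $r\ge2$, $D\ne0$, and $D_p$ is big for every atom $p$, then $D$ is big.
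\end{lemma}

\begin{proof}
In rank one, $\deg D^0=1$. Let $r\ge2$, let $m$ be the normalized function of $D$, and write $D=\sum b_Gx_G$ with $b_G=w(G)-m(G)\ge0$. By (F1) and \eqref{eq:restr},
\[
 \deg D^d=\sum_Gb_G\binom{d-1}{\rho(G)}\deg\bigl((D^G)^{\rho(G)}\bigr)\deg\bigl((D_G)^{d-1-\rho(G)}\bigr).
\]
Every term is nonnegative by induction on the rank. If $D\ne0$, then $\sum_pb_p=m(E)>0$, where the sum runs over atoms. So under the stated hypothesis some atom contributes a positive term.
\end{proof}

\section{A recursion for Euler characteristics}

Write $D=\sum_Fy_Fh_F$ with $y_F\in\Z$, and define
\[
 c(D)=\prod_F(1+h_F)^{y_F}=\sum_kc_k(D),\qquad c_k(D)\in A^k(M).
\]
By (F3), $\zeta(\LL_D^{-1})=\sum_k(-1)^kc_k(D)$. Hence $c(D)$ depends only on $D$. We have $c(D+D')=c(D)c(D')$ and
\[
 f(D)=\deg c(D-\alpha),\qquad s(D)=\deg c(D).
\]
In rank one $f=s=1$, and in rank two $f(D)=\deg D-1$.

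For $j\ge0$ put $\sigma_j(D)=\deg\bigl(\alpha^jc(D)\bigr)$. Then $\sigma_0=s$, $\sigma_d=1$, $\sigma_j=0$ for $j>d$, and
\begin{equation}\label{eq:alt}
 f(D)=\sum_{j=0}^d(-1)^j\sigma_j(D).
\end{equation}
By \eqref{eq:restr-h}, $\varphi_G(c(D))=c(D^G)\otimes c(D_G)$ and $\varphi_G(\alpha)=1\otimes\alpha$. Therefore
\begin{equation}\label{eq:weights}
 \deg\bigl(x_G\,\alpha^jc(D)\bigr)=s(D^G)\,\sigma_j(D_G),\qquad
 \deg\bigl(x_G\,c(D-\alpha)\bigr)=s(D^G)\,f(D_G).
\end{equation}

\begin{proposition}\label{prop:rec}
For every $D\in A^1(M)$ and $0\le j<d$,
\begin{equation}\label{eq:rec}
 (d-j)\,\sigma_j(D)=\deg\Bigl(\bigl(K+D+(j+2)\alpha\bigr)\,\alpha^j\,c(D)\Bigr).
\end{equation}
In particular, for $d\ge1$ and real numbers $b_G$,
\begin{align}
 K+D+2\alpha=\sum_Gb_Gx_G\quad&\Longrightarrow\quad d\,s(D)=\sum_Gb_G\,s(D^G)\,s(D_G),\label{eq:rec-s}\\
 K+D+\alpha=\sum_Gb_Gx_G\quad&\Longrightarrow\quad d\,f(D)=\sum_Gb_G\,s(D^G)\,f(D_G).\label{eq:rec-f}
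\end{align}
\end{proposition}

\begin{proof}
We first show that for any nonempty flats $H_1,\dots,H_{d-1}$,
\begin{equation}\label{eq:adj}
 \deg\Bigl(\bigl(K+2\alpha+h_{H_1}+\dots+h_{H_{d-1}}\bigr)\,h_{H_1}\cdots h_{H_{d-1}}\Bigr)=0 .
\end{equation}
Let $n(G)$ be the number of indices $l$ with $H_l\subseteq G$. In the first factor the multiples of $\alpha$ cancel, since $-(d+1)+2+(d-1)=0$. So that factor equals $\sum_G(\rho(G)-n(G))x_G$. By \eqref{eq:restr-h}, $\varphi_G(\prod_lh_{H_l})$ has bidegree $(n(G),d-1-n(G))$. Hence $\deg(x_G\prod_lh_{H_l})=0$ unless $n(G)=\rho(G)$. This proves \eqref{eq:adj}.

Both sides of \eqref{eq:rec} are polynomials in the integers $y_F$, because $(1+h)^y=\sum_k\binom ykh^k$. We may therefore assume that all $y_F\ge0$. Write $D=h_{F_1}+\dots+h_{F_N}$, with repetitions allowed, and put $k=d-j$ and $h_I=\prod_{i\in I}h_{F_i}$. Then $c_k(D)=\sum_{|I|=k}h_I$, and
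\[
 D\,c_{k-1}(D)=k\,c_k(D)+\sum_{|I|=k-1}h_I\sum_{i\in I}h_{F_i}.
\]
So the right side of \eqref{eq:rec} minus the left side is
\[
 \sum_{|I|=k-1}\deg\Bigl(\bigl(K+2\alpha+j\alpha+\textstyle\sum_{i\in I}h_{F_i}\bigr)\,\alpha^jh_I\Bigr).
\]
Each summand vanishes by \eqref{eq:adj}, applied to the flats $F_i$ for $i\in I$ together with $j$ copies of $E$. This proves \eqref{eq:rec}. Taking $j=0$ for $D$ and for $D-\alpha$, and using \eqref{eq:weights}, gives \eqref{eq:rec-s} and \eqref{eq:rec-f}.
\end{proof}

We need two more formal properties. The second is the numerical form of the ideal sheaf sequence of a boundary divisor.

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item If $n$ is a nondecreasing integer function, then $c_k([n])=0$ for $k>n(E)$.
\item For every $D$ and every nonempty proper flat $G$, $f(D+x_G)=f(D)+f(D^G)f(D_G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
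Let $\cU$ be a nonempty upward closed set of nonempty flats, and let $\theta$ be the class of its indicator function. We claim that $c(\theta)=1+\theta$, and use induction on $|\cU|$. If $\cU$ has a unique minimal element $F$, then $\theta=h_F$ and the claim is the definition. Otherwise let $F,F'$ be distinct minimal elements. Deleting one or both from $\cU$ gives smaller nonempty upward closed sets, with classes $\theta+x_F$, $\theta+x_{F'}$ and $\theta+x_F+x_{F'}$. Since $x_Fx_{F'}=0$,
\[
 c(\theta)=\frac{(1+\theta+x_F)(1+\theta+x_{F'})}{1+\theta+x_F+x_{F'}}=1+\theta .
\]

For (1), the function $n$ is the sum of the indicator functions of the sets $\{n\ge i\}$ for $1\le i\le n(E)$. So $c([n])$ is a product of $n(E)$ factors of the form $1+\theta$.

For (2), apply the claim to the set of flats strictly containing $G$, whose class is $h_G+x_G$. It gives $c(x_G)=1+x_G/(1+h_G)$. Hence
\[
 f(D+x_G)-f(D)=\deg\bigl(x_G\,c(D-h_G-\alpha)\bigr)=s(D^G-\alpha)\,f(D_G)=f(D^G)f(D_G),
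\]
by \eqref{eq:weights} and $\varphi_G(h_G)=\alpha\otimes1$.
\end{proof}

\section{Effectivity of $K+D+\alpha$}

For a finite family $(F_i)_{i\in I}$ of nonempty flats and $J\subseteq I$, write $F_J=\bigvee_{i\in J}F_i$. Call the family \emph{sparse} if
\[
 \rho(F_J)>\sum_{i\in J}\rho(F_i)\qquad\text{for all }J\subseteq I\text{ with }|J|\ge2 .
\]
Subfamilies of a sparse family are sparse. By \eqref{eq:submod}, the members of a sparse family are pairwise disjoint.

\begin{lemma}\label{lem:sparse}
If $m$ is good and $(F_i)_{i\in I}$ is sparse, then the function $G\mapsto m(G)-\sum_im(G\cap F_i)$ is nondecreasing.
\end{lemma}

\begin{proof}
We use induction on the rank of $M$, and compare the values at flats $G\subsetneq G'$.

\emph{Case 1: $G'\ne E$.} Put $F_i'=F_i\cap G'$. For every $J\subseteq I$,
\[
 \rk F_J\le\rk\bigvee_{i\in J}F_i'+\sum_{i\in J}(\rk F_i-\rk F_i').
\]
Hence the nonempty $F_i'$ form a sparse family in $M|G'$. The induction hypothesis for $M|G'$ gives the result.

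\emph{Case 2: $G'=E$.} Put $\Delta(H)=m(H)-m(H\cap G)$. We must show that $\Delta(E)\ge\sum_i\Delta(F_i)$. We may discard every $F_i$ contained in $G$. If all remaining $F_i$ are disjoint from $G$, apply Lemma~\ref{lem:good}(1) to them and $G$. This includes the case of rank one.

Otherwise choose an index, call it $0$, and an atom $p\subseteq F_0\cap G$. Then $p\ne F_0$, because $F_0\not\subseteq G$. We pass to $M/p$. Its nonempty flats are the flats $H\supsetneq p$, and the role of $\rho$ is played by $\bar\rho(H)=\rho(H)-1$. For nonempty $J\subseteq I\setminus\{0\}$ we have
\begin{equation}\label{eq:bar}
 \bar\rho(F_J\vee p)\ge\sum_{i\in J}\rho(F_i).
\end{equation}
For $|J|\ge2$ this follows from sparseness. For $J=\{i\}$ it is an equality, because $F_i$ is disjoint from $p$. Partition $I\setminus\{0\}$ into sets $J_1,\dots,J_l$ for which \eqref{eq:bar} is an equality, with $l\ge0$ as small as possible. Put $H_0=F_0$ and $H_u=F_{J_u}\vee p$ for $1\le u\le l$.

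We claim that $(H_0,\dots,H_l)$ is sparse in $M/p$. Take a subfamily with at least two members, and let $J$ be the union of the corresponding sets $J_u$. If the subfamily omits $H_0$, then \eqref{eq:bar} is strict for $J$ by the minimality of $l$, which is what is required. If it contains $H_0$, then its join is $F_{J\cup\{0\}}$, and sparseness in $M$ gives
\[
 \bar\rho(F_{J\cup\{0\}})>\bar\rho(F_0)+\sum_{i\in J}\rho(F_i).
\]
This proves the claim. The induction hypothesis for $M/p$ now gives
\[
 \Delta(E)\ge\Delta(F_0)+\sum_{u=1}^l\Delta(H_u).
\]
For $u\ge1$, sparseness in $M/p$ implies $H_u\cap H_0=p\ne H_0$, so $H_u\ne E$. Apply Case 1 to the family $(F_i)_{i\in J_u}$ and the flats $H_u\cap G\subsetneq H_u$. It gives $\Delta(H_u)\ge\sum_{i\in J_u}\Delta(F_i)$, which finishes the proof.
\end{proof}

For a partition $\cP$ of $E$ into nonempty flats, called its blocks, and a function $v$, put
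\[
 v_\cP(G)=v(G)-\sum_{F\in\cP}v(G\cap F).
\]
Note that $v_\cP(G)=0$ whenever $G$ is contained in a block.

\begin{theorem}\label{thm:structure}
Let $D$ be nef, with normalized function $m$. If $K+D+\alpha$ is not effective, then there is a partition $\cP$ of $E$ into nonempty flats such that
\[
 m_\cP\text{ is nondecreasing},\qquad m_\cP\le\rho_\cP,\qquad m_\cP(E)<\rho_\cP(E).
\]
\end{theorem}

\begin{proof}
A \emph{state} is a triple $(\cP,t,\mu)$, where $\cP$ is a partition of $E$ into a sparse family of flats, $t\in[0,1]$, and $\mu$ is a function such that:
\begin{enumerate}
\item[(a)] $\mu$ is nondecreasing, $\mu\le\rho$, and $\mu(F)=\rho(F)$ for every block $F$;
\item[(b)] $tm-\mu$ is a nonnegative real combination of functions $m(\,\cdot\cap H)$, where each $H$ is a nonempty flat contained in a block.
\end{enumerate}
The partition into atoms, with $t=0$ and $\mu=0$, is a state. Fix a partition $\cP$ with the fewest blocks among those that occur in states. By Lemma~\ref{lem:sparse}, $m_\cP$ is nondecreasing.

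Let $(\cP,t,\mu)$ be any state with this partition. By (b) we have $(tm-\mu)_\cP=0$, that is,
\begin{equation}\label{eq:mu}
 \mu(G)=t\,m_\cP(G)+\sum_{F\in\cP}\mu(G\cap F).
\end{equation}
Every term on the right is nondecreasing in $G$. Call a nonempty flat $G$ \emph{tight} if $\mu(G)=\rho(G)$.

\emph{Step 1: every tight flat is contained in a block.} Suppose not. Then some maximal tight flat $G$ is not contained in a block. If a block $F$ meets $G$, then \eqref{eq:mu}, (a) and \eqref{eq:submod} give, in turn,
\[
 \mu(G\vee F)-\mu(G)\ge\mu(F)-\mu(G\cap F)\ge\rho(F)-\rho(G\cap F)\ge\rho(G\vee F)-\rho(G).
\]
So $G\vee F$ is tight, and $F\subseteq G$ by maximality. Thus $G$ is a union of at least two blocks. Let $\cP'$ be obtained from $\cP$ by merging them into the single block $G$.

We check that $\cP'$ is sparse. Only subfamilies containing $G$ need attention. Let $F_1,\dots,F_k$ be other blocks of $\cP'$, with $k\ge1$, and put $H=G\vee F_1\vee\dots\vee F_k$. By maximality $H$ is not tight, so \eqref{eq:mu} gives
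\[
 \rho(H)>\mu(H)\ge\mu(G)+\sum_i\mu(F_i)=\rho(G)+\sum_i\rho(F_i).
\]
Hence $(\cP',t,\mu)$ is a state with fewer blocks, a contradiction.

\emph{Step 2: we may take $t=1$.} For $0\le\varepsilon\le1-t$, the triple $(\cP,\,t+\varepsilon,\,\mu+\varepsilon m_\cP)$ satisfies all the conditions for a state, except possibly $\mu+\varepsilon m_\cP\le\rho$. Take the largest $\varepsilon$ in this range for which that inequality holds. If $\varepsilon<1-t$, then some flat $G$ with $m_\cP(G)>0$ is tight in the new state. Such a flat is not contained in a block, contrary to Step 1. So there is a state $(\cP,1,\mu)$, which we now fix.

\emph{Step 3: conclusion.} If $E$ were tight, then
\[
 K+D+\alpha=[m-\rho]=[m-\mu]+\sum_G\bigl(\rho(G)-\mu(G)\bigr)x_G
\]
would be effective, by (a), (b) and Lemma~\ref{lem:good}(2). So $E$ is not tight.

If a flat $G$ is a union of blocks, then \eqref{eq:mu} gives $\rho_\cP(G)-m_\cP(G)=\rho(G)-\mu(G)$. This is nonnegative, and it is positive for $G=E$. For the other flats we use downward induction. Choose a block $F$ that meets $G$ and is not contained in it. By \eqref{eq:submod} and the monotonicity of $\rho$, we have $\rho_\cP(G\vee F)\le\rho_\cP(G)$. Hence
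\[
 m_\cP(G)\le m_\cP(G\vee F)\le\rho_\cP(G\vee F)\le\rho_\cP(G).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $D$ be nef, and suppose that $K+D+\alpha$ is not effective. Then $s(D)=0$. If $D$ is also big, then $f(D)=0$.
\end{proposition}

\begin{proof}
Take $m$ and $\cP$ as in Theorem~\ref{thm:structure}, and write
\[
 D=B+[m_\cP],\qquad B=\sum_{F\in\cP}[m(\,\cdot\cap F)].
\]
If $m=\sum_Hy_H\one_{\supseteq H}$, then $m(\,\cdot\cap F)=\sum_{H\subseteq F}y_H\one_{\supseteq H}$. So for each nonempty flat $G$, the class $B^G$ is an integer combination of classes $h_H$ with $H\subseteq G\cap F$ for some block $F$. Let $R_G\subseteq A^*(M|G)$ be the subring generated by these $h_H$. It contains $B^G$ and $c(B^G)$.

A monomial of degree greater than $\sum_F\rho(G\cap F)$ in these generators has, for some block $F$ meeting $G$, more than $\rho(G\cap F)$ factors indexed by flats inside $G\cap F$. Since the simplicial classes generate $A^*(M|G)$, (F2) gives
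\begin{equation}\label{eq:small}
 \deg(\eta\,\xi)=0\qquad\text{for }\eta\in R_G,\quad \xi\in A^k(M|G),\quad k<\rho_\cP(G).
\end{equation}
By Lemma~\ref{lem:formal}(1), $c([m_\cP])$ is concentrated in degrees at most $m_\cP(E)<\rho_\cP(E)$. Hence $s(D)=\deg\bigl(c(B)\,c([m_\cP])\bigr)=0$.

Now let $D$ be big. Then $m_\cP(E)\ge1$. Indeed, otherwise $m_\cP=0$ and $D=B$, so that $\deg D^d=0$ by \eqref{eq:small} with $\xi=1$. Also by \eqref{eq:small}, on $M|G$ we have
\begin{equation}\label{eq:zero}
 f(B^G+k\alpha)=\deg\bigl(c(B^G)(1+\alpha)^{k-1}\bigr)=0\qquad\text{for }1\le k\le\rho_\cP(G).
\end{equation}
We show that $f(B+[n])=0$ for every nonzero nondecreasing integer function $n\le\rho_\cP$. The case $n=m_\cP$ finishes the proof.

Use induction on $\sum_Gn(G)$. Let $G$ be a minimal flat with $n(G)>0$, so that $[n]^G=n(G)\alpha$. If $G=E$, apply \eqref{eq:zero}. Otherwise lower the value of $n$ at $G$ by one. The resulting function $n'$ is again nonzero, nondecreasing and at most $\rho_\cP$, and $[n']=[n]+x_G$. By \eqref{eq:zero}, $f((B+[n])^G)=0$. So Lemma~\ref{lem:formal}(2) gives $f(B+[n])=f(B+[n'])=0$.
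\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first show that (2) and (3) are equivalent. By \eqref{eq:expr}, condition (3) does not depend on the expression chosen for $D$. In terms of the normalized function $m$, it says that $m_\cP(E)\ge\rho_\cP(E)$ for every partition $\cP$ into nonempty flats. Thus (3) implies (2) by Theorem~\ref{thm:structure}. Conversely, suppose that $K+D+\alpha=[m-\rho]$ is effective. Then there is $w$ with $w(E)=m(E)-d$ and $w(F)\ge m(F)-\rho(F)$ for all flats $F$. Summing over the blocks of a partition gives (3).

We prove the remaining assertions by induction on the rank, together with the statement that $\sigma_j(D)\ge0$ for all nef $D$ and all $j\ge0$. Rank one is trivial, so let $r\ge2$. By Lemma~\ref{lem:nef}, \eqref{eq:weights} and the induction hypothesis,
\begin{equation}\label{eq:movable}
 \deg\bigl(Z\,\alpha^jc(D)\bigr)\ge0\qquad\text{for every effective }Z\text{ and every }j\ge0 .
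\end{equation}
Taking $Z=\alpha$ gives $\sigma_j(D)\ge0$ for $j\ge1$.

If $K+D+\alpha$ is not effective, then $s(D)=0$ by Proposition~\ref{prop:vanish}. If it is effective, then \eqref{eq:rec} and \eqref{eq:movable} give
\[
 (d-j)\,\sigma_j(D)\ge(j+1)\,\sigma_{j+1}(D)\qquad(0\le j<d).
\]
Since $\sigma_d(D)=1$, we get $s(D)=\sigma_0(D)>0$. This proves that $s(D)\ge0$ and that (1) and (2) are equivalent.

It remains to show that $s(D+D')\ge s(D)$. This is clear if $s(D)=0$, because $D+D'$ is nef. Otherwise we can write $K+D+2\alpha=\sum b_Gx_G$ and $D'=\sum b_G'x_G$ with all $b_G,b'_G\ge0$. By \eqref{eq:rec-s} and the induction hypothesis,
\[
 d\,s(D+D')=\sum_G(b_G+b_G')\,s\bigl((D+D')^G\bigr)s\bigl((D+D')_G\bigr)\ge\sum_Gb_G\,s(D^G)s(D_G)=d\,s(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The first assertion is part of Proposition~\ref{prop:vanish}. For the second, let $Z=K+D-(d-2)\alpha$ be effective. Since $K+D+(j+2)\alpha=Z+(d+j)\alpha$, formulas \eqref{eq:rec} and \eqref{eq:movable} give $(d-j)\sigma_j(D)\ge(d+j)\sigma_{j+1}(D)$ for $0\le j<d$. Thus $\sigma_0(D)\ge\dots\ge\sigma_d(D)=1$, and the alternating sum \eqref{eq:alt} is nonnegative.
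\end{proof}

For a nonempty proper flat $G$, put $\gamma_G(D)=s(D^G)\,f(D_G)$. The next lemma is the inductive step for Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{lemma}\label{lem:step}
Let $r\ge2$, and let $D$ be big and nef with $\gamma_G(D)\ge0$ for all $G$. Then $f(D)\ge0$. If moreover $D'$ is nef, $D+D'$ is big, and $\gamma_G(D+D')\ge\gamma_G(D)$ for all $G$, then $f(D+D')\ge f(D)$.
\end{lemma}

\begin{proof}
If $K+D+\alpha$ is not effective, then $f(D)=0$ by Proposition~\ref{prop:vanish}. Otherwise write $K+D+\alpha=\sum b_Gx_G$ with $b_G\ge0$. Then $d\,f(D)=\sum b_G\gamma_G(D)\ge0$ by \eqref{eq:rec-f}. This proves the first assertion.

Under the additional hypotheses, the first assertion applies to $D+D'$. So we may assume that $f(D)>0$, and then the $b_G$ above exist. Write $D'=\sum b_G'x_G$ with $b'_G\ge0$. Then $d\,f(D+D')=\sum(b_G+b_G')\gamma_G(D+D')\ge d\,f(D)$.
\end{proof}

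\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use induction on $r$. The case $r=3$ is the main theorem and Corollary~2.2 of \cite{C2}, as stated in the introduction. Let $r\ge4$.

If $G$ has corank at least three, then $D_G$ is admissible on $M/G$. Indeed, for proper flats $F\supsetneq G$ we have $(D_G)_F=D_F$ and $(D_G)^F=(D^F)_G$. By induction, $D_p$ is therefore big for every atom $p$. In particular $D\ne0$, and $D$ is big by Lemma~\ref{lem:big}.

Let $G$ be a nonempty proper flat. By Theorem~\ref{thm:C}, $0\le s(D^G)\le s((D+D')^G)$. There are four cases.
\begin{itemize}
\item If $G$ has corank at least three, then $0\le f(D_G)\le f((D+D')_G)$ by induction.
\item If $G$ has corank one, then $f(D_G)=f((D+D')_G)=1$.
\item If $G$ has corank two and $D_G\ne0$, then $\deg D_G\ge1$. So $0\le\deg D_G-1=f(D_G)\le f((D+D')_G)$.
\item If $G$ has corank two and $D_G=0$, then $D^G=0$ by (ii). Since $\rk G\ge2$, we get $s(D^G)=\deg 1=0$, so $\gamma_G(D)=0$.
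\end{itemize}
Taking $D'=0$, these cases show that $\gamma_G\ge0$ on every admissible class, in particular on $D$ and on $D+D'$. They then show that $\gamma_G(D)\le\gamma_G(D+D')$. The admissible class $D+D'$ is also big, so Lemma~\ref{lem:step} gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $D$ be nef with $D_F\ne0$ for every flat $F$ of corank two. We show by induction on $r$ that $D$ is big and $f(D)\ge0$. For $r=2$ this follows from $\deg D\ge1$. For $r\ge3$, the hypothesis passes to $D_G$ for every $G$ of corank at least two. So $D$ is big by Lemma~\ref{lem:big}, and all $\gamma_G(D)\ge0$ by induction and Theorem~\ref{thm:C}. Lemma~\ref{lem:step} gives $f(D)\ge0$. Ample classes satisfy the hypothesis by Lemma~\ref{lem:nef}.

Next we show by induction that $s(D)>0$ for every ample $D$. This is trivial in rank one. For $r\ge2$, choose $e\in E$ and a flat $H\ni e$ of corank one. Since $c(D)=(1+\alpha)c(D-\alpha)$, formula \eqref{eq:weights} gives
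\[
 s(D)=f(D)+\sum_{G\ni e}\gamma_G(D)\ge\gamma_H(D)=s(D^H)>0 .
\]

Finally let $D=[m]$ be ample with $r\ge3$, and suppose that $f(D)=0$. By Theorem~\ref{thm:C} we can write $K+D+\alpha=\sum b_Gx_G$ with $b_G\ge0$. By the previous paragraph and induction on $r$, $\gamma_G(D)>0$ unless $G$ has corank two. So \eqref{eq:rec-f} forces $b_G=0$ unless $G$ has corank two.

Take a flat $F$ of corank two. It is nonempty and lies in $k\ge2$ flats of corank one. We compute $\deg\,(K+D+\alpha)_F$ in two ways. The function $m-\rho$ gives $\deg D_F+k-2>0$. The expression $\sum b_Gx_G$ gives $(1-k)b_F\le0$. This contradiction shows that $f(D)\ge1$.
\end{proof}

\section{An example}\label{sec:example}

Let $M$ be the projective geometry of rank $r\ge4$ over the field with $q\ge7$ elements. It is not realizable in characteristic zero. Put $(k)_q=(q^k-1)/(q-1)$, and let
\[
 D=[m],\qquad m(F)=\sum_{0\le k<\rk F}(k)_q .
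\]
When the rank of a flat increases from $k$ to $k+1$, its size increases by $q^k$ and $m$ increases by $(k)_q$. The ratios $(k)_q/q^k$ are strictly increasing, so $m(F)$ is a strictly convex function of $|F|$. Taking $w$ constant on $G\setminus F$ in \eqref{eq:expr} therefore expresses each $D_F^G$ with positive coefficients. Hence $D$ is ample, and $f(D)\ge1$ by Theorem~\ref{thm:B}.

This class is not covered by \cite{EFL}. The classes restricted from nef line bundles on the permutohedral variety are those represented by integer supermodular functions on all subsets of $E$. This property passes from $D$ to $D^G$, and by \cite[Theorem B]{EFL} it implies $\chi_{M|G}(\LL_{D^G})\ge0$. But for $G$ of rank three we have $D^G=(q+2)\alpha-\sum_{\rk H=2}x_H$, where the sum has $q^2+q+1$ terms. The rank-three Riemann--Roch formula \cite[\S2.1]{C2} then gives
\[
 \chi_{M|G}(\LL_{D^G})=1+\tfrac12\deg\bigl(D^G(D^G-K)\bigr)=\binom{q+4}{2}-(q^2+q+1)<0 .
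\]

\end{document}
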